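\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{\bf Computing Igusa's local zeta function of a few quadrics in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic algorithm that computes Igusa's local zeta function, exactly, for any fixed number of quadratic equations in $n$ variables. Its running time is polynomial in $n$, in the bit size of the coefficients, and in the prime $p$. No smoothness or good reduction is assumed, and $p=2$ is allowed. The system may also contain any number of linear equations, and all coefficients may be polynomials of arbitrary degree in a fixed number of further variables. For these systems we prove that the zeta function has polynomially bounded degree, uniformly in $p$.

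This is a $p$-adic counting analogue of the theorems of Barvinok and of Grigoriev and Pasechnik on real quadrics. It yields a dichotomy: for a fixed prime and a fixed list of degrees, computing the zeta function takes polynomial time if no degree exceeds two, and is $\#\mathrm P$-hard otherwise.
\end{abstract}

\maketitle

\noindent{\bf MSC 2020 Classification:} Primary 11S40, 11Y16. Secondary 11E08, 68Q17, 68W30.

\noindent{\bf Keywords:} Igusa zeta function, quadrics, local density, counting, prime power, Gauss sum, dichotomy.

\section{Introduction}

A zeta function packs infinitely many counting problems into one object. When it is rational, a finite amount of data answers all of them. It is then natural to ask how large this data is, and how quickly it can be found.

We study these questions for congruences. Let $F=(f_1,\dots,f_r)$ be a system of integer polynomials in $n$ variables, let $p$ be a prime, and let $N_k(F)$ be the number of solutions of $F\equiv0 \bmod p^k$. \emph{Igusa's local zeta function} and the \emph{Poincar\'e series} of $F$ are
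\[
Z_{F,p}(s):=\int_{\Z_p^n}\max_i|f_i(x)|^s\,dx,\qquad P(t):=\sum_{k\ge0}N_k(F)\,(p^{-n}t)^k .
\]
With $t=p^{-s}$ we have $(1-t)P(t)=1-tZ_{F,p}(s)$, so each determines the other. They are rational functions of $t$, by resolution of singularities \cite{Igu00} or by cell decomposition \cite{Den84}. They contain, among other things, the local density of $F$ that appears in the circle method.

Dwivedi and Saxena \cite{DS20}, building on \cite{DMS19}, computed $P(t)$ in deterministic polynomial time for $n=1$. They asked about more variables, and noted that the problem is NP-hard when $n$ grows. Chakrabarti and Saxena \cite{CS23} gave algorithms that are efficient when both $n$ and the degree are constant.

For growing $n$, the well understood case is a single quadratic polynomial \cite{Igu94,CKW17,DH14}. A single cubic is already $\#\mathrm P$-hard modulo $p$ \cite{EK90}. Between them lie the systems of a few quadrics. Two quadratic forms over $\Z_p$ usually cannot be diagonalized together, and their intersection can have very singular reduction. Over the reals, Barvinok \cite{Bar93} and Grigoriev and Pasechnik \cite{GP05} showed that a fixed number of quadrics is nevertheless tractable. We prove the corresponding statement for counting modulo prime powers.

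\smallskip\noindent
\emph{Igusa's local zeta function of a fixed number of quadrics, in any number of variables, can be computed in deterministic time polynomial in the input size and $p$.}

\subsection{Our results}

The method applies to a larger class of systems.

\begin{definition}[Width]
A system $F$ has \emph{width at most $m$} if its variables are split as $(x,y)$ so that $y$ consists of at most $m$ variables, every $f_i$ has degree at most $2$ in $x$, and at most $m$ of the $f_i$ have degree exactly $2$ in $x$.
\end{definition}

The number of variables in $x$, the number of equations, and the degree in $y$ are all unrestricted.

\begin{theorem}\label{thm-main}
Fix $m$. Let $F$ be a system of width at most $m$, consisting of $r$ integer polynomials in $n$ variables, of degree at most $d$ and with coefficients of absolute value at most $C$. Given $F$ and a prime $p$, one can compute the Poincar\'e series $P(t)=A(t)/B(t)$ in deterministic time $\poly(n,r,d,\log C,p)$.

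The degrees of $A$ and $B$ are at most $\poly(n,r,d,\log C)$, independently of $p$.
\end{theorem}

\noindent{\bf Remarks. (1)} Any $m$ quadrics $q_1,\dots,q_m$ have width at most $m$. The theorem also covers $g(q_1,\dots,q_m)$ for $g$ of arbitrary degree, which is the setting of \cite{GP05}. Indeed, this polynomial has the same counts $N_k$ as the system $(q_1-y_1,\dots,q_m-y_m,\,g(y))$.

{\bf (2)} Every system in at most $m$ variables has width at most $m$. So the theorem includes polynomials of unbounded degree in any fixed number of variables, the case raised in \cite{DS20}.

{\bf (3)} If $L(y)$ is a matrix of linear forms in $m$ variables, then the system $xL(y)=0$ has width at most $m$. Its count $N_k$ is $p^{mk}$ times the average size of the kernel of $L(y)$ modulo $p^k$. So we also compute Rossmann's ask zeta functions \cite{Ros18} for modules of bounded rank consisting of matrices of any size.

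{\bf (4)} Our running time is polynomial in $p$, whereas that of \cite{DS20} is polynomial in $\log p$. Replacing $p$ by $\log p$ in Theorem \ref{thm-main} would count the $\F_p$-points of plane curves of unbounded degree in polynomial time, which is a well-known open problem.

\begin{corollary}\label{cor-count}
For $F$ as in Theorem \ref{thm-main}, $N_k(F)$ can be computed in deterministic time $\poly(n,r,d,\log C,p,k)$. The local density $\lim_k p^{-k(n-r)}N_k(F)$, whenever it exists and is finite, can be computed exactly in time $\poly(n,r,d,\log C,p)$.
\end{corollary}

\begin{corollary}[Dichotomy]\label{cor-dich}
Fix a prime $p$ and positive integers $d_1,\dots,d_r$. Consider the problem of computing $Z_{F,p}$ for systems in any number of variables with $\deg f_i\le d_i$. It is solvable in deterministic polynomial time if all $d_i\le 2$, and is $\#\mathrm P$-hard otherwise. It is also $\#\mathrm P$-hard for an unbounded number of quadrics.
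\end{corollary}

\subsection{Further remarks and comparison}

The zeta function of one quadratic polynomial has explicit formulas, due to Igusa \cite{Igu94} and to Cowan, Katz and White \cite{CKW17}, with some restrictions at $p=2$. Dubey and Holenstein \cite{DH14} count representations by one form modulo $p^k$ in polynomial time. Cai, Chen, Lipton and Lu \cite{CCLL10} evaluate one quadratic exponential sum in polynomial time.

For $r$ quadrics, the classical approach adds up the Gauss sums of all $p^{rk}$ linear combinations of the equations. This is exponential in $k$, and it gives no bound on how many $N_k$ are needed to determine $P(t)$. We know of no earlier polynomial-time algorithm, and no polynomial degree bound, for two arbitrary quadratic forms. The hardness statements in Corollary \ref{cor-dich} are standard (see \cite{EK90}); the new part is the algorithm.

Several ingredients are classical. We eliminate variables through discriminants, as in Jung's method and in Collins's algorithm \cite{Col75}. We take roots of derivatives as centres, following Cohen \cite{Coh69} and Denef \cite{Den84}. Averages of clusters of roots, used in Lemma \ref{lem-proj}, are also a familiar device in valued fields. Wild ramification is controlled by the radius of convergence theorem of Dwork, Robba, Schmidt and van der Poorten. Lemma \ref{lem-minors} adapts the rank extractor of Gabizon and Raz \cite{GR08}.

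\subsection{Proof idea}

Fourier inversion expresses $N_k(F)$ through the Gauss integral of a symmetric matrix $M(u)$, averaged over $u\in\Z_p^{2m}$. The matrix is large, but the number of parameters is fixed. Two difficulties remain. The Gauss integral depends on exponentially many minors of $M(u)$, and there are $p^{2mk}$ values of $u$ to consider.

We first compress the minors into one polynomial $\Delta(u)$ of polynomial size. Along any analytic disc on which $\Delta$ has no zero, $M(u)$ splits into blocks of order at most two. The Gauss integral is therefore constant on a slightly smaller disc. We call this property \emph{rigidity}.

Rigidity survives integration over one variable. The polynomial $\Delta$ is replaced by a resultant, and the radius shrinks only by a factor polynomial in $p$ and the degree. Consequently each one-variable integral is a weighted sum of polynomially many values. This computes $N_k(F)$ in time polynomial in $k$ (Theorem \ref{thm-coeff}).

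To obtain $P(t)$ we must also bound its degree. We write Haar measure as a finite sum of images of monomial measures, on each of which $\Delta$ becomes a monomial with small exponents (Theorem \ref{thm-charts}). These charts are never computed. They may therefore be very numerous, and they need not be injective. On each chart the Gauss integrals form geometric progressions, which gives the degree bound (Theorem \ref{thm-degree}). Linear algebra then recovers $P(t)$ from its first coefficients.

\section{Preliminaries}

\subsection{Notation and sizes}

We write $v$ and $|\cdot|$ for the valuation and absolute value on $\C_p$, with $v(p)=1$ and $|p|=1/p$. The ring of integers of $\C_p$ is $\cO$. Haar measure gives $\Z_p$ mass $1$, and $0\in\N$.

For a coefficient ring $R\subseteq\C_p$, let $R\langle s\rangle$ denote the power series whose coefficients tend to $0$. A series $g\in\C_p\langle\tau\rangle$ in one variable is \emph{zero-free} if it has no zero in $\cO$. Equivalently, its constant term is strictly larger in absolute value than all its other coefficients. In that case
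\begin{equation}\label{eq-zerofree}
|g(\tau)|=|g(0)|\quad\text{and}\quad |g(\tau)-g(\tau_0)|\le|\tau-\tau_0|\,|g(0)|\qquad(\tau,\tau_0\in\cO).
\end{equation}

An integer polynomial has \emph{size at most $S$} if its total degree is at most $S$ and its coefficients lie in $[-p^S,p^S]$. We always take $S\ge2$. The symbol $\poly(S)$ denotes a bound $S^c$, where $c$ depends only on the fixed number of parameters and \emph{not on $p$}. We call a quantity \emph{small} if its ordinary absolute value is at most $\poly(S)$.

In a fixed number of variables, the following operations take polynomials of small size to polynomials of small size: derivatives, resultants, squarefree parts over $\Q$, products with a small number of factors, and determinants of small order. Each takes time $\poly(S,\log p)$. Factors in $\Z[u]$ of a nonzero polynomial of small size also have small size. These facts are standard; see \cite{GG13}.

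\subsection{Quadratic forms}

Let $\psi:\Q_p\to\C^\times$ be the standard additive character, with kernel $\Z_p$. For a symmetric matrix $M$ of order $n'$ over $\Q_p$, and $k\in\N$, put
\[
G(M):=\int_{\Z_p^{n'}}\psi(w^TMw)\,dw,\qquad E_k(M):=\avg_{\lambda\in\Z_p^\times}G(\lambda p^{-k}M).
\]
The integral $G$ is invariant under congruence by $\mathrm{GL}_{n'}(\Z_p)$, and it is multiplicative on orthogonal sums. It depends only on $M$ modulo integral matrices. The average $E_k(M)$ is a rational combination of roots of unity of $p$-power order and is Galois invariant, so it is rational. Clearly $-1\le E_k(M)\le1$.

\begin{lemma}[Gauss integral of a block]\label{lem-gauss}
Let $U\in\mathrm{GL}_\rho(\Z_p)$ be symmetric. Then $G(p^{-j}U)=1$ for $j\le0$, and $G(p^{-j}U)=p^{-\rho}G(p^{2-j}U)$ for $j\ge4$. In particular, $G(p^{-j}U)$ depends only on $j$ and on $U\bmod p^3$.
\end{lemma}

\begin{proof}
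Only the case $j\ge4$ needs proof. Translate $w$ by $\frac12p^{j-1}h$, where $h\in\Z_p^\rho$. Modulo $\Z_p$ this adds $h^TUw/p$ to the phase, because the term quadratic in $h$ has valuation at least $j-2-2v(2)\ge0$. Averaging over $h$ restricts the integral to $w\in p\Z_p^\rho$, which gives the formula.
\end{proof}

Let $J_i(M)$ denote the ideal generated by the $i\times i$ minors of $M$.

\begin{lemma}[Splitting]\label{lem-split}
Let $R$ be a local domain, and let $M$ be a symmetric matrix over $R$ such that every $J_i(M)$ is principal, possibly zero. Then $M$ is congruent over $R$ to an orthogonal sum of a zero matrix and blocks $\mu_iU_i$. Here $0\ne\mu_i\in R$, and $U_i$ is symmetric and invertible, of order $\rho_i\in\{1,2\}$. The product $\prod_i\mu_i^{\rho_i}$ generates $J_{\operatorname{rank}M}(M)$.
\end{lemma}

\begin{proof}
If $M\ne0$, write $M=\mu M'$, where $\mu$ generates $J_1(M)$. Some entry of $M'$ is a unit. If no diagonal entry is a unit, then an off-diagonal unit lies in an invertible principal block of order $2$. So in either case $M'$ has an invertible principal block $U$ of order $\rho\le2$. Clearing its rows and columns makes $M$ congruent to $\mu U\oplus\mu M''$.

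We have $J_{i+\rho}(M)=\mu^{\rho}J_i(\mu M'')$, so induction applies to $\mu M''$. The last assertion can be read off from the block form.
\end{proof}

\subsection{Roots as convergent series}

We use two known results.

\begin{fact}[{\cite{DR79,Sch90,DP92}, as stated in \cite[\S4]{BB11}}]\label{fact-radius}
Let $W\in\C_p[\tau,X]$ have degree $D$ in $X$. Suppose that $\Res_X(W,\partial W/\partial X)$ has no zero with $0<|\tau|<1$. Then every root of $W$ in $\C_p[[\tau]]$ converges for $|\tau|<1/(Dp)$.
\end{fact}

\begin{fact}[Abhyankar--Jung; see \cite{PR12}]\label{fact-AJ}
Let $W\in\Qb[[s_1,\dots,s_q]][X]$ be monic, with discriminant equal to $s^a$ times a unit, where $a\in\N^q$. Then all roots of $W$ lie in $\Qb[[s_1^{1/N_0},\dots,s_q^{1/N_0}]]$ for some $N_0\ge1$.
\end{fact}

\begin{lemma}[Growth of coefficients]\label{lem-roots}
\leavevmode
\begin{enumerate}
\item Let $W\in\cO\langle\tau\rangle[X]$ be monic of degree $D$, and suppose that its discriminant has no zero in $\cO\setminus\{0\}$. Then every root $\sum_j\alpha_j\tau^j\in\C_p[[\tau]]$ satisfies $|\alpha_j|\le(Dp)^j$.
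\item Let $W\in\Z_p\langle s_1,\dots,s_q\rangle[X]$ be monic of degree $D$, with discriminant $p^es^a$ times a unit of $\Z_p\langle s\rangle$. Then each root lies in $\Qb[[s^{1/N}]]$ for some $N\le D$, which may depend on the root. Its coefficient of $s^\gamma$ has valuation at least $-D^2\sum_i\gamma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The discriminant is $\tau^b$ times a zero-free series. Let $W_L$ be obtained by truncating the coefficients of $W$ modulo $\tau^L$. Then $W_L\to W$ both $\tau$-adically and in the Gauss norm. So for large $L$ the discriminant of $W_L$ is again $\tau^b$ times a zero-free series.

By Hensel's lemma in $\C_p[[\tau]]$, the polynomials $W_L$ have roots that tend $\tau$-adically to the given root. These roots converge for $|\tau|<1/(Dp)$ by Fact \ref{fact-radius}. Their values lie in $\cO$, since $W_L$ is monic and integral. Cauchy's estimate bounds their $j$-th coefficients by $(Dp)^j$. Now let $L\to\infty$.

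(2) Apply Fact \ref{fact-AJ}. Multiplying the $s_i^{1/N_0}$ by $N_0$-th roots of unity permutes the roots of $W$. The orbit of a root $\alpha$ has $N\le D$ elements, where $N$ is the order of the subgroup of $\Q^q/\Z^q$ generated by the exponents of $\alpha$. Hence $\alpha\in\Qb[[s^{1/N}]]$.

Substitute $s_i^{1/N}=\sigma_i\tau$ with $\sigma\in(\cO^\times)^q$. By (1), the homogeneous part of $\alpha$ of degree $j$ in $s^{1/N}$ has absolute value at most $(Dp)^j$ at every such $\sigma$. The residue field of $\cO$ is infinite, so its coefficients obey the same bound. Finally $Dp\le p^D$ and $j=N\sum_i\gamma_i$.
\end{proof}

\subsection{Lattice points}

\begin{lemma}[Simple sets]\label{lem-poly}
Fix $q$. Let $\Pi\subseteq\R_{\ge0}^q$ be defined by finitely many weak affine inequalities with small integer coefficients. Then $\Pi\cap\Z^q$ is a finite disjoint union of sets $w+\N g_1+\dots+\N g_{q'}$. The vectors $w,g_i\in\N^q$ have small entries, and the $g_i$ are linearly independent.
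\end{lemma}

\begin{proof}
Homogenize the inequalities with a new coordinate $x_0\ge0$. This gives a pointed cone. By Cramer's rule its extreme rays have small integer generators. Triangulate the cone without adding rays, and partition it into relatively open simplicial cones.

The lattice points of such a cone, with generators $g_i$, form the disjoint union of the sets $w+\sum\N g_i$, where $w$ runs over the lattice points of $\sum(0,1]g_i$. Keep the points with $x_0=1$. This means keeping the $w$ with $x_0=1$ and the $g_i$ with $x_0=0$.
\end{proof}

\section{Proof of main results}

\subsection{From a system to a family of quadratic forms}

For a symmetric matrix $M(u)$ over $\Z[u_1,\dots,u_l]$, define
\[
I_k(M):=\int_{\Z_p^l}E_k(M(u))\,du .
\]

\begin{lemma}[Reduction]\label{lem-reduce}
Let $F$ be as in Theorem \ref{thm-main}, and put $S:=n+r+d+\lceil\log_2 C\rceil+2$. In time $\poly(S,\log p)$ one can construct symmetric matrices $M,M'$ over $\Z[u_1,\dots,u_{2m}]$, of small order and with entries of small size, such that
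\[
p^{-nk}N_k(F)=\frac{p\,I_{k+v(2)}(M)-I_{k+v(2)}(M')}{p-1}\qquad(k\ge0).
\]
\end{lemma}

\begin{proof}
For an integer polynomial $g$, let $\mathcal E(g)$ be the average of $\psi(\lambda p^{-k}g)$ over $\lambda\in\Z_p^\times$ and over all $\Z_p$-values of the variables. Put $\Phi:=\sum_iz_if_i(x,y)$. Integrating over $z$ first gives $\mathcal E(\Phi)=p^{-nk}N_k(F)$.

Let $u$ consist of $y$ and of those $z_i$ for which $f_i$ has degree $2$ in $x$, padded with unused variables to length $2m$. Let $w$ consist of $x$ and the other $z_i$. Then $\Phi$ has degree at most $2$ in $w$. So
\[
H(w,w_0):=w_0^2\,\Phi(w/w_0)\quad\text{and}\quad H'(w,w_0):=H(w,pw_0)
\]
are quadratic forms with coefficients in $\Z[u]$.

If $w_0$ is a unit, then $H(w_0w,w_0)=w_0^2\Phi(w)$, and the factor $w_0^2$ is absorbed by $\lambda$. Separating unit from non-unit $w_0$ therefore gives
\[
\mathcal E(H)=(1-p^{-1})\,\mathcal E(\Phi)+p^{-1}\,\mathcal E(H').
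\]
Take for $M$ and $M'$ the integral symmetric matrices of $2H$ and $2H'$. Then $\mathcal E(H)=I_{k+v(2)}(M)$, and likewise for $H'$.
\end{proof}

From now on $l\ge1$ is fixed, and $M(u)$ is a symmetric matrix over $\Z[u_1,\dots,u_l]$ of order $n'\le S$, with entries of size at most $S$. We must compute $I_k(M)$ and bound the degree of $\sum_kI_k(M)t^k$.

\subsection{One polynomial controls all minors}

For a matrix $L$ over a valued field, let $\|L\|_j$ be the largest absolute value of a $j\times j$ minor.

\begin{lemma}[Few minors suffice]\label{lem-minors}
For $1\le j\le n'$ one can compute, in time $\poly(S,\log p)$, a set $\cF_j\subset\Z[u]\setminus\{0\}$ with the following properties. It has a small number of members, each of small size. Each member is an integer combination of $j\times j$ minors of $M$. For every $u\in\C_p^l$,
\[
\max_{f\in\cF_j}|f(u)|=\|M(u)\|_j ,
\]
where an empty maximum is $0$.
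\end{lemma}

\begin{proof}
Let $V(X)$ be the $n'\times j$ matrix with entry $X^{ab}$ in position $(a,b)$. Let $\cF_j$ be the set of nonzero coefficients, with respect to $X$ and $Y$, of
\[
\det\bigl(V(X)^TM(u)V(Y)\bigr).
\]
This determinant involves only $l+2$ variables, so it has small size and can be computed within the stated time. By the Cauchy--Binet formula its coefficients are integer combinations of minors.

Let $L$ be a $j\times n'$ matrix of rank $j$ over any field. We claim that $\det(LV(X))\ne0$. In the expansion $\sum_K\det L_K\det V_K$, the minor $\det V_K$ for $K=\{a_1<\dots<a_j\}$ is monic of degree $\sum_b b\,a_b$. Choose a basis among the columns of $L$ greedily, from right to left. Its index set is componentwise at least that of every other basis. It therefore gives the unique nonzero term of largest degree, which proves the claim.

Next let $L$ be a $j\times n'$ matrix over a non-archimedean valued field. Then the Gauss norm of $\det(LV(X))$ equals $\|L\|_j$. This is clear if the rank is less than $j$. Otherwise choose $K$ with $|\det L_K|=\|L\|_j$. By Cramer's rule $L_K^{-1}L$ is integral, and its reduction has rank $j$. The claim applied to this reduction gives the equality.

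Apply this equality to each set of $j$ rows of $M(u)$. We get $\|M(u)V(Y)\|_j=\|M(u)\|_j$, where $\C_p(Y)$ carries the Gauss norm. Applying it once more, to the transpose of $M(u)V(Y)$ over $\C_p(Y)$, completes the proof.
\end{proof}

Define the nonzero polynomial
\begin{equation}\label{eq-Delta}
\Delta_M:=u_1\cdots u_l\cdot\prod_j\Bigl(\prod_{f\in\cF_j}f\prod_{\substack{f,f'\in\cF_j\\ f\ne f'}}(f-f')\Bigr).
\end{equation}
It has small size and can be computed in time $\poly(S,\log p)$.

\subsection{Computing one coefficient}

\begin{definition}[Rigidity]
Let $0\ne\Delta\in\Z[u_1,\dots,u_j]$ and $e\in\N$. A locally constant function $\phi:\Z_p^j\to\Q$ is \emph{$(\Delta,e)$-rigid} if the following holds. Whenever $\gamma\in\Z_p\langle\tau\rangle^j$ and $\Delta\circ\gamma$ is zero-free, the function $\phi\circ\gamma$ is constant on $p^e\Z_p$.
\end{definition}

\begin{lemma}[The integrand is rigid]\label{lem-rigid}
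For every $k$, the function $u\mapsto E_k(M(u))$ is $(\Delta_M,3)$-rigid.
\end{lemma}

\begin{proof}
Suppose that $\Delta_M\circ\gamma$ is zero-free. For $f\in\cF_j$, the series $f\circ\gamma$ is then a power of $p$ times a unit of $\Z_p\langle\tau\rangle$. Let $p^b$ be the least power that occurs for this $j$. By Lemma \ref{lem-minors}, every $j\times j$ minor of $M\circ\gamma$ is bounded by $p^{-b}$ on $\cO$, and hence lies in $p^b\Z_p\langle\tau\rangle$. So $J_j(M\circ\gamma)=(p^b)$. If $\cF_j$ is empty, this ideal is zero.

Apply Lemma \ref{lem-split} over $\Z_p[[\tau]]$. Each $\mu_i$ divides a power of $p$, so the nonzero blocks have the form $p^{b_i}U_i(\tau)$. We may evaluate this splitting at any $\tau\in p^3\Z_p$, and then $U_i(\tau)\equiv U_i(0)\bmod p^3$. Lemma \ref{lem-gauss} finishes the proof.
\end{proof}

The next lemma drives the algorithm. The increase in $e$ is only logarithmic in the degree. This matters because the algorithm will enumerate $p^e$ residues.

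\begin{lemma}[Rigidity survives integration]\label{lem-proj}
Let $\phi(u',x)$ be $(\Delta,e)$-rigid on $\Z_p^{j-1}\times\Z_p$. Let $Q\in\Z[u',x]$ be the squarefree part of $x\Delta$, and put $D:=\deg_xQ$. Let $\ell$ be the least integer with $p^\ell>D$. Then
\[
\phi'(u'):=\int_{\Z_p}\phi(u',x)\,dx
\]
is $(\Delta',e+2\ell+1)$-rigid, where $\Delta':=\Res_x(Q,\partial Q/\partial x)$.
\end{lemma}

\begin{proof}
Suppose that $\Delta'\circ\gamma$ is zero-free. Then the leading coefficient $a(\tau)$ and the discriminant of $Q(\gamma(\tau),x)$ are both zero-free. By Hensel's lemma this polynomial has $D$ distinct roots $\alpha_1,\dots,\alpha_D\in\Qb[[\tau]]$. One of them is $0$.

The series $a\alpha_i$ are the roots of a monic polynomial over $\Z_p\langle\tau\rangle$ with zero-free discriminant. By Lemma \ref{lem-roots}(1), the $\alpha_i$ converge for $|\tau|\le p^{-\ell-1}$. Replace $\tau$ by $p^{\ell+1}\tau$. Now $\alpha_i\in\C_p\langle\tau\rangle$, and $\delta_{ih}:=\alpha_i-\alpha_h$ is zero-free for $i\ne h$. We must show that $\phi'\circ\gamma$ is constant on $p^{e+\ell}\Z_p$.

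For a nonempty set $K$ of indices, let $b_K$ be the average of the $\alpha_i$ with $i\in K$. For $\tau_0\in p^\ell\Z_p$, let $X_K(\tau_0)$ be the set of those $x\in\Z_p$, different from all $\alpha_i(\tau_0)$, whose nearest roots are exactly the $\alpha_i(\tau_0)$ with $i\in K$. These sets partition $\Z_p$, apart from finitely many points.

The Galois group of $\Qb/\Q_p$ permutes the series $\alpha_i$. It commutes with evaluation at $\tau_0$ and preserves distances. So if $X_K(\tau_0)$ is nonempty, then $K$ is Galois stable and $b_K\in\Q_p\langle\tau\rangle$.

For $x\in X_K(\tau_0)$ put $\sigma(\tau):=x+b_K(\tau)-b_K(\tau_0)$. For every index $h$,
\[
\bigl(\sigma(\tau)-\alpha_h(\tau)\bigr)-\bigl(x-\alpha_h(\tau_0)\bigr)
=\frac1{\#K}\sum_{i\in K}\bigl(\delta_{ih}(\tau)-\delta_{ih}(\tau_0)\bigr).
\]
Since the roots indexed by $K$ are nearest to $x$, we have $|\delta_{ih}(\tau_0)|\le|x-\alpha_h(\tau_0)|$ for $i\in K$. Also $|1/\#K|\le D$. By \eqref{eq-zerofree}, for $\tau\in p^\ell\cO$ the right side has absolute value at most $Dp^{-\ell}|x-\alpha_h(\tau_0)|$. As $Dp^{-\ell}<1$, we obtain
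\begin{equation}\label{eq-dist}
|\sigma(\tau)-\alpha_h(\tau)|=|x-\alpha_h(\tau_0)|\qquad(\tau\in p^\ell\cO,\ 1\le h\le D).
\end{equation}
For the root $0$, this says that $|\sigma(\tau)|=|x|\le1$.

Let $\tau_1\in p^{e+\ell}\Z_p$. Apply \eqref{eq-dist} with $\tau_0=0$, and again with $\tau_0=\tau_1$. It shows that translation by $b_K(\tau_1)-b_K(0)$ maps $X_K(0)$ onto $X_K(\tau_1)$. This map preserves measure.

It also preserves the integrand. Indeed, for $x\in X_K(0)$ the curve $\tau\mapsto(\gamma(p^\ell\tau),\sigma(p^\ell\tau))$ has coordinates in $\Z_p\langle\tau\rangle$. By \eqref{eq-dist}, $Q$ is zero-free along this curve, and hence so is $\Delta$. Rigidity of $\phi$ gives $\phi(\gamma(\tau_1),\sigma(\tau_1))=\phi(\gamma(0),x)$. Integrating over $x$ and summing over $K$ yields $\phi'(\gamma(\tau_1))=\phi'(\gamma(0))$.
\end{proof}

\begin{theorem}[Computing $I_k$]\label{thm-coeff}
The rational number $I_k(M)$ can be computed in deterministic time $\poly(S,k,p)$.
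\end{theorem}

\begin{proof}
For $0\le j\le l$, let $\phi_j(u_1,\dots,u_j)$ be the integral of $E_k(M(u))$ over $u_{j+1},\dots,u_l\in\Z_p$. It depends only on its arguments modulo $p^k$, and $\phi_0=I_k(M)$. Lemmas \ref{lem-rigid} and \ref{lem-proj} let us compute pairs $(\Delta_j,e_j)$ such that $\phi_j$ is $(\Delta_j,e_j)$-rigid. Each $\Delta_j$ has small size. Since $p^{2\ell+1}\le p^3D^2$ in Lemma \ref{lem-proj}, we also have $p^{e_j}\le\poly(S,p)$. We evaluate the $\phi_j$ at integer points recursively.

\emph{Evaluating $\phi_l$.} Perform the elimination of Lemma \ref{lem-split} on the integer matrix $M(u)$, working modulo $p^k$. By Lemma \ref{lem-gauss}, each block contributes a power of $p$ times a sum of at most $p^6$ roots of unity of order dividing $p^3$. By the same lemma it suffices to average over $\lambda\bmod p^3$. We compute exactly in the $p^3$-th cyclotomic field, in time $\poly(S,k,p)$.

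\emph{Evaluating $\phi_{j-1}$ from $\phi_j$.} Reduce the given point $u'$ modulo $p^k$. Then add $p^kh$ to it, for some $h\in\{0,\dots,\deg\Delta_j\}^{j-1}$ chosen so that $g(x):=\Delta_j(u',x)$ is not the zero polynomial. Such an $h$ exists and can be found by search. These changes do not affect $\phi_{j-1}(u')$.

Starting from $\Z_p$, repeatedly split a ball $a+p^i\Z_p$ into its $p$ sub-balls. Stop when $i=k$ or when $g(a+p^i\tau)$ is zero-free. The latter condition is read off from the coefficients. At each level the discs $a+p^i\cO$ are disjoint, so at most $\deg g$ of them contain a root of $g$. We therefore end with at most $1+pk\deg g$ balls.

On a final ball of level $k$, the function $\phi_j(u',\cdot)$ is constant. On any other final ball, of level $i$, it is constant on each coset of $p^{i+e_j}\Z_p$. To see this, apply rigidity to the curves $(u',a'+p^i\tau)$ with $a'$ in the ball. So $\phi_{j-1}(u')$ is a weighted sum of at most $(1+pk\deg g)p^{e_j}$ values of $\phi_j$, and the weights are known powers of $p$.

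The recursion has depth $l$, which is fixed. Its branching and all bit sizes are $\poly(S,k,p)$.
\end{proof}

\subsection{Charts with small exponents}

For variables $s=(s_1,\dots,s_q)$, put
\[
\cT:=\Z_p\langle s\rangle,\qquad \omega:=ps_1\cdots s_q,\qquad \cR:=\cT[1/\omega],\qquad \Omega:=(\Z_p\setminus\{0\})^q .
\]
An element $g\in\cR$ has \emph{small poles} if $\omega^bg\in\cT$ for a small $b$. The elements $p,s_1,\dots,s_q$ are prime in $\cT$. So the units of $\cR$ are the products $p^es^a\varepsilon$ with $e\in\Z$, $a\in\Z^q$ and $\varepsilon\in\cT^\times$. We call these \emph{monomials}, and \emph{small monomials} if $e$ and $a$ are small. We will repeatedly use the following observation.
\begin{quote}
$(*)$ If $g,g'$ have small poles and $gg'$ is a small monomial, then $g$ is a small monomial.
\end{quote}
Indeed, both $g$ and $g^{-1}=g'/(gg')$ then have small poles.

\begin{definition}[Chart]
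A \emph{chart} in $\Q_p^l$ is a tuple $\varphi\in\cR^l$ with small poles, together with a measure $\kappa|s^b|\,ds$ on $\Omega$, where $\kappa>0$ and $b\in\Z^q$ is small. A \emph{decomposition} of a measure on $\Q_p^l$ is a finite family of charts whose image measures add up to it.
\end{definition}

\begin{theorem}[Monomial charts]\label{thm-charts}
Let $0\ne\Delta\in\Z[u_1,\dots,u_l]$ have small size. Then Haar measure on $\Q_p^l$ has a decomposition into charts, with $q=2l$, on each of which $\Delta\circ\varphi$ is a small monomial.
\end{theorem}

We prepare the proof with three ways of refining a chart. Each replaces the chart by finitely many others, obtained by substituting small monomials lying in $\cT$ for the $s_i$. Each preserves small poles and small monomials, and so does any bounded number of them in succession.

\smallskip
\emph{Shrinking by a small integer $E\ge1$.} Partition $\Z_p$ into $p^E\Z_p$ and finitely many balls $\theta(1+p^E\Z_p)$ with $v(\theta)<E$. Accordingly, substitute $p^Es_i$ or $\theta(1+p^Es_i)$ for each $s_i$. Every element of $\cT$ then becomes constant modulo $p^E\cT$.

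\smallskip
\emph{Extracting $N$-th roots, for small $N$.} Substitute $\theta_is_i^N$ for $s_i$. Here $\theta_i$ runs over representatives of $\Q_p^\times$ modulo $N$-th powers, chosen with $0\le v(\theta_i)<N$. The images partition $\Omega$. Each substitution sends the multiplicative Haar measure $ds/|s_1\cdots s_q|$ to a constant multiple of that measure on its image.

\smallskip
\emph{Cutting by a polyhedron.} Let $\Pi$ be as in Lemma \ref{lem-poly}. We decompose the part of the chart on which $v(s)\in\Pi$. By that lemma it suffices to treat the condition $v(s)\in w+\N g_1+\dots+\N g_{q'}$. Complete the $g_i$ by standard basis vectors to a basis of $\Q^q$, and let $\pi$ be the monomial endomorphism of $(\Q_p^\times)^q$ with $v(\pi(s))=\sum_iv(s_i)g_i$. It is open, its kernel is finite, and $\pi((\Z_p^\times)^q)$ has finite index in $(\Z_p^\times)^q$.

Our set is therefore a finite disjoint union of sets $\theta\cdot\pi(\Omega')$, where $v(\theta)=w$ and $\Omega'=(\Z_p\setminus\{0\})^{q'}\times(\Z_p^\times)^{q-q'}$. Again multiplicative Haar measure goes to a constant multiple of itself. Finally we parametrize each unit variable by the balls $\theta'(1+ps_i)$. Any monomial whose valuation is nonnegative whenever $v(s)\in\Pi$ becomes an element of $\cT$ in the new charts.

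\smallskip
We also need a rule that assigns a centre to each point of a line. Fix $D\ge1$ and put $E:=3D^3$. Let $H=\sum_ih_iY^i\in\Q_p[Y]$ be nonzero, of degree at most $D$. Say that an index $j$ \emph{dominates} $H$ if $h_j\neq0$ and $v(h_i)\ge v(h_j)+D$ for all $i\ne j$. For $j\ge1$, call $H$ \emph{$j$-critical} if $j$ dominates $H$, but no positive index dominates $H(p^bY)$ for any integer $b\ge1$. This property is unchanged if $H$ is multiplied by a nonzero constant, or $Y$ by a unit.

\begin{lemma}[Choosing centres]\label{lem-centre}
\leavevmode
\begin{enumerate}
\item Let $H\in\Z_p[Y]$ be primitive. If $H$ is $j$-critical, then $v(H(0))<E$. Whether $H$ is $j$-critical depends only on $H\bmod p^E$.
\item Let $Q\in\Q_p[x]$ have degree $D$, and put $Q_i:=Q^{(i)}/i!$. Then for every measurable $\Psi\ge0$,
\begin{equation}\label{eq-centre}
\int_{\Q_p}\Psi(x)\,dx=\frac p{p-1}\sum_{j=1}^D\ \sum_{\substack{c\in\Q_p\\ Q_{j-1}(c)=0}}\int_{\Q_p^\times}\int_{\Z_p}\chi_j\cdot\Psi(c+\eta z)\,dz\,d\eta .
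\end{equation}
Here $\chi_j=1$ if $Q(c+\eta z+\eta Y)$ is $j$-critical, and $\chi_j=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H$ be $j$-critical. Then $h_0\ne0$, since otherwise the lowest index that occurs would be positive and would dominate $H(p^bY)$ for large $b$. The concave function $\nu(b):=\min_i(v(h_i)+ib)$ on $\R$ has at most $D$ breakpoints. Let $\beta>0$ be the last one.

Suppose that an integer $b\in[1,\beta]$ is at distance at least $D$ from every breakpoint. Then a single index $i\ge1$ attains the minimum on all of $[b-D,b+D]$. Comparing at the two endpoints shows that $i$ dominates $H(p^bY)$, a contradiction. Hence $\beta<2D^2+1$. Since $\nu(0)=0$, we get $v(h_0)=\nu(\beta)\le D\beta<E$.

Now let $H$ be any primitive polynomial with $v(h_0)<E$, and let $b\ge0$. An index $i\ge1$ can dominate $H(p^bY)$ only if $v(h_i)+ib+D\le v(h_0)<E$. If this holds, every coefficient of valuation at least $E$ automatically satisfies its own inequality. So only $H\bmod p^E$ matters.

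(2) Let $Q(x)\ne0$. For $b\ll0$ the index $D$ dominates $Q(x+p^bY)$, and for $b\gg0$ no positive index does. So there is exactly one pair $(b,j)$ for which $H:=Q(x+p^bY)$ is $j$-critical.

The linear coefficient of $H^{(j-1)}/(j-1)!$ is $jh_j$. Since $v(j)<D$, it has strictly smaller valuation than all the other coefficients. Hence $Q_{j-1}$ has exactly one root $c$ in $x+p^b\cO$. By uniqueness, $c\in\Q_p$.

On the right of \eqref{eq-centre} substitute $x=c+\eta z$, so that $dz=dx/|\eta|$. The point $x$ is counted for just one $j$, one $c$, and one value of $v(\eta)$. The integral of $d\eta/|\eta|$ over that shell is $1-1/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-charts}]
We use induction on $l$. For $l=0$, the polynomial $\Delta$ is a nonzero integer of small valuation.

For $l\ge1$ write $u=(u',x)$. Put $Q:=x\Delta$ and $D:=\deg_xQ$, and let $Q_i$ be the divided derivatives of $Q$ in $x$. By $(*)$ it suffices to make $Q$ a small monomial. Let $\tilde Q$ be the squarefree part of $Q_0Q_1\cdots Q_{D-1}$, and let $\tilde D:=\deg_x\tilde Q$. Apply the induction hypothesis to $\Delta':=\Res_x(\tilde Q,\partial\tilde Q/\partial x)$. We work over one resulting chart $\varphi'$, and substitute $u'=\varphi'(s)$ throughout.

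Up to sign, $\Delta'$ is the leading coefficient of $\tilde Q$ times its discriminant. By $(*)$ both are small monomials. So is the leading coefficient of $Q$, since every irreducible factor of $Q$ divides $\tilde Q$. Hence there is a small monomial $\xi$ with the following property. The roots of $\tilde Q$, multiplied by $\xi$, are the roots of a monic polynomial $W\in\cT[X]$ whose discriminant is a small monomial.

\smallskip
\emph{Step 1: making the roots converge.} Call $s_i$ \emph{active} if it has nonzero exponent in the discriminant of $W$. Shrink by $E_1:=\tilde D^2+1$.

Consider a resulting chart in which every active $s_i$ was replaced by $p^{E_1}s_i$. Its substitution is a translation of inactive variables, followed by a scaling of all variables by multiples of $p^{E_1}$. The translation leaves the discriminant a monomial, so Lemma \ref{lem-roots}(2) applies after it. After the scaling, each root of $W$ therefore lies in $\cO\langle s^{1/N}\rangle$ for some $N\le\tilde D$, and has coefficients in $\Qb$.

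In every other chart the number of active variables has dropped, and we shrink again. At most $q+1$ rounds are needed.

We may thus assume that all roots of $\tilde Q$ lie in $\xi^{-1}\cO\langle s^{1/N_0}\rangle$, for some $N_0$. The integer $N_0$ need not be small, but each individual root has a least denominator $N\le\tilde D$. Let $\Gamma$ be the group generated by the Galois action on coefficients and by multiplication of the $s_i^{1/N_0}$ by $N_0$-th roots of unity. An element of $\cO\langle s^{1/N_0}\rangle$ with algebraic coefficients that is fixed by $\Gamma$ lies in $\cT$.

\smallskip
\emph{Step 2: making the centres rational.} Let $Q_{j,N}$ be the product of $X-c$ over the distinct roots $c$ of $Q_{j-1}$ with least denominator $N$. It is fixed by $\Gamma$, so it lies in $\cR[X]$. Distinct roots of $\tilde Q$ take distinct values above every point of $\Omega$, because the discriminant does not vanish there.

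Apply \eqref{eq-centre} at each $s\in\Omega$, and split the sum over $c$ according to the polynomial $Q_{j,N}$ of which $c$ is a root. In the term belonging to $(j,N)$, and only in that term, refine the chart by extracting $N$-th roots. The roots of $Q_{j,N}$ now lie in $\cO\langle s\rangle[1/\omega]$. They have distinct values at each $s\in\Omega$. So such a value lies in $\Q_p$ if and only if the root itself is Galois invariant, that is, lies in $\cR$.

Haar measure on $\Q_p^l$ is now a finite sum of images of measures
\[
\kappa\,\chi_j\,|s^b|\,ds\,d\eta\,dz\quad\text{on }\Omega\times\Q_p^\times\times\Z_p,
\qquad\text{under}\quad(\varphi'(s),\,c(s)+\eta z).
\]
Here $c\in\cR$ is a root of $Q_{j-1}$ with small poles.

\smallskip
\emph{Step 3: each $Q_i(c)$ is zero or a small monomial.} The element $Q_i(c)\in\cR$ has small poles. It is the product of $\binom Di$, the leading coefficient of $Q$, and $D-i$ differences $c-c'$ of roots of $\tilde Q$. If $c\ne c'$, then $\xi(c-c')$ divides the discriminant of $W$ in $\cO\langle s^{1/N_0}\rangle$, with a cofactor that is a product of similar differences. So if $Q_i(c)\ne0$, its inverse has algebraic coefficients and lies in $\omega^{-b'}\cO\langle s^{1/N_0}\rangle$ for a small $b'$. The inverse is fixed by $\Gamma$, so it lies in $\omega^{-b'}\cT$. This proves the assertion.

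\smallskip
\emph{Step 4: making $\chi_j$ constant.} Split $\Q_p^\times$ into two parts by putting $\eta=s_{q+1}$ or $\eta=1/(ps_{q+1})$, with a new variable $s_{q+1}\in\Z_p\setminus\{0\}$. The nonzero coefficients $a_i:=Q_i(c)\eta^i$ of $Q(c+\eta Y)$ are small monomials. Cut by polyhedra according to the first index $i_0$ at which $v(a_i)$ is least. Then $a_i/a_{i_0}\in\cT$ for all $i$.

Shrink by $E=3D^3$. Split the range of $z$ into balls by putting $z=z_0+p^Es_{q+2}$, with a second new variable. The polynomial
\[
H(Y):=Q(c+\eta z+\eta Y)/a_{i_0}\in\cT[Y]
\]
is now primitive at every point, and it is constant modulo $p^E\cT[Y]$. By Lemma \ref{lem-centre}(1), $\chi_j$ is constant on the chart. Discard the chart if $\chi_j=0$.

If $\chi_j=1$, then $H(0)$ is congruent modulo $p^E\cT$ to a constant of valuation $e<E$. So $H(0)$ is $p^e$ times a unit of $\cT$. With $\varphi:=(\varphi',c+\eta z)$, the element $Q\circ\varphi=a_{i_0}H(0)$ is a small monomial. We have added two variables and made a bounded number of successive refinements, which completes the induction.
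\end{proof}

\subsection{The degree bound}

\begin{theorem}[Small degree]\label{thm-degree}
The series $\sum_{k\ge0}I_k(M)t^k$ is a quotient of two polynomials in $\Q[t]$ of degree at most $\poly(S)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm-charts} to $\Delta_M$. By $(*)$, every factor in \eqref{eq-Delta} becomes a small monomial on each chart. In particular the coordinates $u_i$ do. Cutting by the conditions $v(u_i)\ge0$ gives a decomposition of Haar measure on $\Z_p^l$ into charts with $\varphi\in\cT^l$. We substitute $u=\varphi(s)$ from now on.

\smallskip
\emph{The matrix splits on each chart.} Of any two members $f\ne f'$ of $\cF_j$, one divides the other in $\cT$. The argument is that of \cite[Lemma 4.7]{BM88}. Divide $f$ and $f'$ by their common powers of $p,s_1,\dots,s_q$, and suppose that neither becomes a unit. The monomial $f-f'$ then lies in the maximal ideal of $\Z_p[[s]]$. So it is divisible by some $\varpi\in\{p,s_1,\dots,s_q\}$. This $\varpi$ does not divide both $f$ and $f'$, so it divides neither. Then $f\equiv f'\bmod\varpi$ contradicts unique factorization in $\Z_p[[s]]/(\varpi)$.

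So each nonempty $\cF_j$ has a member $f$ that divides all the others. For a $j\times j$ minor $g$, Lemma \ref{lem-minors} shows that $g/f\in\cR$ is bounded by $1$ on $(\cO\setminus\{0\})^q$. By Cauchy's estimates, this Laurent series has integral coefficients and no negative exponents. Thus $J_j(M)=f\cT$.

Shrink by $4$, and rescale the new variables by $p^3$. We may then assume that each chart has domain $(p^3\Z_p\setminus\{0\})^q$, and that every nonzero $J_j(M)$ is still generated by a small monomial of $\cT$. Lemma \ref{lem-split} over the unique factorization domain $\Z_p[[s]]$ gives
\[
M\ \cong\ 0\oplus\bigoplus_ip^{e_i}s^{a_i}U_i(s),
\]
with small $e_i\in\N$ and $a_i\in\N^q$, and with $U_i$ invertible of order $\rho_i\le2$. This splitting can be evaluated throughout the domain, and there $U_i(s)\equiv U_i(0)\bmod p^3$.

\smallskip
\emph{Summing over a chart.} For $\nu\in\Z_{\ge3}^q$, consider the shell $s=p^\nu\varepsilon$ with $\varepsilon\in(\Z_p^\times)^q$. By Lemma \ref{lem-gauss}, its contribution to $I_k(M)$ is
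\begin{equation}\label{eq-shell}
\kappa\,p^{-\sum_h(b_h+1)\nu_h}\int_{(\Z_p^\times)^q}\avg_{\lambda\in\Z_p^\times}\ \prod_iG\bigl(p^{-j_i}\lambda\varepsilon^{a_i}U_i(0)\bigr)\,d\varepsilon,
\qquad j_i:=k-e_i-\langle a_i,\nu\rangle .
\end{equation}
Partition the pairs $(k,\nu)$ by their class modulo $2$, and by the alternatives $j_i\le0$, $j_i=1$, $j_i\ge2$ for each $i$. On one part write $(k,\nu)=(k_0,\nu_0)+2y$, where $(k_0,\nu_0)\in\{0,1\}^{q+1}$. Then $y$ ranges over the lattice points of a polyhedron with small coefficients.

If $j_i\ge2$, let $j_i^0\in\{2,3\}$ have the parity of $j_i$. By Lemma \ref{lem-gauss}, the $i$-th factor in \eqref{eq-shell} is $p^{-\rho_i(j_i-j_i^0)/2}$ times its value at $j_i^0$. If $j_i\le1$, the factor does not depend on $y$. So on this part \eqref{eq-shell} equals $\kappa'p^{-L(y)}$, for a constant $\kappa'$ and a linear form $L$ with small integer coefficients.

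Multiply by $t^k$ and sum. The whole sum converges absolutely for complex $t$ in the open unit disc, because $E_k$ is bounded by $1$ and the charts have total mass $1$. By Lemma \ref{lem-poly}, $\sum_kI_k(M)t^k$ is a finite sum of terms
\[
\kappa''\,t^{w}\prod_{i=1}^{q'}\bigl(1-p^{-c_i}t^{n_i}\bigr)^{-1},\qquad q'\le q+1,
\]
where $w,n_i\in\N$ and $c_i\in\Z$ all lie in $[-S',S']$ for some $S'=\poly(S)$. If $\kappa''\ne0$ and $n_i=0$, then convergence forces $c_i>0$, so that factor is a finite constant.

The number of terms is not controlled, but they have the common denominator
\[
B_0(t):=\prod_{c=-S'}^{S'}\ \prod_{i=1}^{S'}\bigl(1-p^{-c}t^i\bigr)^{q+1},
\]
whose degree is small. Hence $B_0(t)\sum_kI_k(M)t^k$ is a polynomial of degree at most $\deg B_0+S'$. Its coefficients are rational because the $I_k(M)$ are.
\end{proof}

\subsection{Computing the Poincar\'e series: proofs of Theorem \ref{thm-main} and the corollaries}

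\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $S$ be as in Lemma \ref{lem-reduce}. By that lemma and Theorem \ref{thm-degree}, we have $P=A^*/B^*$ for polynomials of degree at most $T:=S^{c}$. The integer $c$ depends only on $m$. Compute the coefficients of $P$ up to $t^{2T}$, using Lemma \ref{lem-reduce} and Theorem \ref{thm-coeff}. This takes time $\poly(S,p)$.

Next solve the linear system
\[
B(t)P(t)\equiv A(t)\pmod{t^{2T+1}},\qquad \deg A,\ \deg B\le T,\qquad B\ne0,
\]
over $\Q$. It has the solution $(A^*,B^*)$, and its coefficients have polynomial bit size. For any solution, $AB^*-A^*B$ has degree at most $2T$ and is divisible by $t^{2T+1}$. So it vanishes, and $P=A/B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-count}]
The first claim follows from Lemma \ref{lem-reduce} and Theorem \ref{thm-coeff}. For the second, the coefficient of $t^k$ in $P(p^rt)$ is $p^{-k(n-r)}N_k(F)$. If these coefficients converge, then by Abel's theorem their limit is the value at $t=1$ of the rational function $(1-t)P(p^rt)$, written in lowest terms.
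\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-dich}]
If all $d_i\le2$, apply Theorem \ref{thm-main} with $m=r$.

For hardness, note that $Z_{F,p}$ determines $N_1(F)$. Encode a Boolean circuit by equations $x^2=x$ for the inputs, $z=xy$ or $z=1-x$ for the gates, and $z=1$ for the output. This gives polynomials $q_1,\dots,q_h$ of degree at most $2$, in $n$ variables. Their number $N$ of common zeros over $\F_p$ equals the number of satisfying assignments. So an unbounded number of quadrics is $\#\mathrm P$-hard.

With new variables $w_i$, the polynomial $\sum_iw_iq_i$ has degree at most $3$, and it has exactly $p^hN+p^{h-1}(p^n-N)$ zeros over $\F_p$. This count determines $N$. If some $d_i\ge3$, take this polynomial as $f_i$ and let the other equations be zero.
\end{proof}

\section{Conclusion}

For a fixed prime and a fixed list of degrees, the complexity of Igusa's local zeta function in arbitrarily many variables is now classified. Degree two is the exact boundary between polynomial time and $\#\mathrm P$-hardness, regardless of singularities or bad reduction.

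Three questions are not settled here. First, our exponent grows quickly with the width $m$, because each elimination takes resultants of the previous polynomials. Over the reals the exponent is linear in the number of quadrics \cite{GP05}, and we do not know whether this can be matched. Second, we do not know whether the polynomial dependence on $p$ can be confined to counting points on varieties of bounded dimension over $\F_p$. Third, the proof divides by the size of a cluster of roots and relies on Facts \ref{fact-radius} and \ref{fact-AJ}. It therefore says nothing about $\F_p[[T]]$ in small characteristic.

\end{document}
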